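\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\mP}{\mathcal P}
\newcommand{\mF}{\mathcal F}
\newcommand{\mO}{\mathcal O}
\newcommand{\tl}{\tilde\ell}
\newcommand{\hl}{\hat\ell}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{conv}[theo]{Convention}

\begin{document}

\title{Counting lines on quintic surfaces outside characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of lines on a smooth quintic surface in $\PP^3$ over any field of characteristic other than $2$. There are at most $120$ lines if the characteristic is zero or at least $7$, and at most $131$ in characteristics $3$ and $5$.
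\end{abstract}

\maketitle

\section{Introduction}

The largest number of lines on a smooth quartic surface in $\PP^3$ is known in every characteristic $p$. It is $64$ for $p\neq2,3$ (\cite{Segre}, \cite{RS64}), $112$ for $p=3$ (\cite{RS112}) and $60$ for $p=2$ (\cite{Deg}).

For quintics the picture is much less complete, especially in positive characteristic. Rams and Sch\"utt \cite[Thm.~1.2]{RS} proved that a smooth quintic contains at most $127$ lines if $p=0$. For $p\geq7$, the bound $11d^2-30d+18$ of Bauer and Rams \cite{BR} for surfaces of degree $d$ gives $143$. For $p\leq5$, the best bound we know of is $325$. It is due to Page, Ryan and Smith \cite{PRS}, who also showed that it is attained only by the Fermat quintic in characteristic $2$.

The purpose of this note is to treat all odd characteristics. Our first result frees the theorem of Rams and Sch\"utt from the hypothesis $p=0$, and lowers the constant.

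\begin{theo}\label{thm1}
A smooth quintic surface in $\PP^3$ over a field of characteristic $p\neq2,3,5$ contains at most $120$ lines.
\end{theo}

In the two remaining odd characteristics we obtain a slightly weaker estimate.

\begin{theo}\label{thm2}
A smooth quintic surface in $\PP^3$ over a field of characteristic $3$ or $5$ contains at most $131$ lines.
\end{theo}

We do not determine the exact maximum, and we have no reason to think that either bound is sharp. Over $\mathbb C$, quintics with $85$ lines were recently found by Yu and Zhu \cite{YZ}.

As in \cite{RS} and \cite{BR}, the starting point is the flecnodal divisor of Salmon and Clebsch (\cite{Salmon}, \cite{Clebsch}, \cite[\S11.2]{EH}). We work with its lift to the variety of tangent lines, and use two classical conditions on this curve (\cite{Salmon}, \cite{Schubert}): that the tangent line has contact five, and that both principal tangents have contact four. The difficulty is that either condition may hold along a whole component. The main new ingredient, Proposition~\ref{prop-five}, bounds the degree of a family of tangents with contact five, allowing for wild singularities. No bound on the valency of a line is used.

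The paper is arranged as follows. Section~\ref{s-flec} introduces the flecnodal curve and shows that it does not degenerate. Theorem~\ref{thm2} is proved in Section~\ref{s-small}. In Section~\ref{s-line} we examine the flecnodal curve near a line. Its other components are studied in Sections~\ref{s-five} and~\ref{s-four}, and the estimates are combined in Section~\ref{s-proof}.

\begin{conv}
The ground field is algebraically closed of characteristic $p\neq2$, and $X\subset\PP^3$ is a smooth quintic. The number $N$ of lines on $X$ is finite, as lines have self-intersection $-3$, and we assume $N>0$. The Gauss map of $X$ is given by quartics without common zeroes. Hence it is finite, and all plane sections of $X$ are reduced.
\end{conv}

\section{The flecnodal curve}\label{s-flec}

\subsection{Tangent flags}
Let $\pi:\mP\to X$ be the $\PP^1$-bundle of flags $z=(P,L)$, where $L$ is a line with $P\in L\subset T_PX$. We write $H$ for the hyperplane class and its pull-back, and $\mO(-\xi)\subset\pi^*T_X$ for the tautological line bundle. Since $K_X=H$ and $c_2(X)=55$, we have on $\mP$
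\[
H^3=0,\qquad H^2\xi=H\xi^2=5,\qquad \xi^3=-50 .
\]
The class $\xi+2H$ is pulled back from the Pl\"ucker embedding, so it is nef.

Affine coordinates $(x,y,w)$ are \emph{centred} at $z$ if $P$ is the origin, $T_PX=\{w=0\}$ and $L$ is the $x$-axis. Then $X$ is formally a graph $w=F(x,y)$. Together with the slope $\theta$ of the tangent line, $x$ and $y$ are local coordinates on $\mP$. We define regular functions $F_{ij}$ near $z$ by
\[
F(x+s,\,y+\theta s+t)=\sum F_{ij}\,s^it^j .
\]
With $\eta=dy-\theta\,dx$ and $F_{-1,j}=0$, they satisfy
\begin{equation}\label{eq-dF}
dF_{ij}=(i+1)F_{i+1,j}\,dx+(j+1)\bigl(F_{i,j+1}\,\eta+F_{i-1,j+1}\,d\theta\bigr).
\end{equation}
We abbreviate
\[
f_k=F_{k0},\qquad a=F_{11},\qquad b=F_{21},\qquad c=F_{31},\qquad n=F_{02},
\]
so that
\begin{equation}\label{eq-df}
\begin{aligned}
df_2&=3f_3\,dx+b\,\eta+a\,d\theta,\\
df_3&=4f_4\,dx+c\,\eta+b\,d\theta,\\
df_4&=5f_5\,dx+F_{41}\,\eta+c\,d\theta.
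\end{aligned}
\end{equation}
A tangent line has contact at least $k$ with $X$ exactly when $f_2=\dots=f_{k-1}=0$. On this locus $f_k$ represents a section of $\mO(k\xi+5H)$. We put
\[
\mF=\{f_2=f_3=0\}\subset\mP .
\]

Consider the binary forms
\[
Q=f_2s^2+ast+nt^2,\qquad C=f_3s^3+bs^2t+F_{12}st^2+F_{03}t^3 .
\]
The first is the second fundamental form, a section of $S^2\Omega_X(5)$. The second is a local section of $S^3\Omega_X(5)$, well defined modulo $Q$. Their resultant $R$ is a section of $\mO_X(31)$ whose zero set is $\pi(\mF)$.

Let $\mu(P)$ be the multiplicity of $X\cap T_PX$ at $P$. We call $P$ \emph{planar} if $\mu(P)\geq3$. For $i+j\geq2$, the function $F_{ij}$ vanishes to order at least $\mu(P)-i-j$ along $\pi^{-1}(P)$.

\subsection{Lines}
A line $\ell\subset X$ lifts to the curve $\tl=\{(P,\ell):P\in\ell\}\subset\mF$, with $H.\tl=1$ and $\xi.\tl=-2$. Let $D$ be the sum of these $N$ disjoint curves. Its support is the common zero set of $f_2,\dots,f_5$.

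In coordinates centred at $(P,\ell)$ we have $\tl=\{y=\theta=0\}$ and
\[
F=y\,g(x)+y^2h(x)+O(y^3).
\]
The function $g$ describes the Gauss map of $X$ along $\ell$. It is a quotient of two coprime binary quartics, so it is a separable map of degree $4$, with ramification divisor of degree $6$. We write $e$ for its ramification index at $P$. On $\tl$ we have $a=g'\not\equiv0$, so the discriminant of $Q$ does not vanish identically on $X$.

Write $g(x+s)=\sum g_k(x)s^k$, and define $h_k$ in the same way. Then
\begin{equation}\label{eq-line}
f_k\equiv yg_k+\theta g_{k-1}+y^2h_k+2y\theta h_{k-1}+\theta^2h_{k-2} \mod (y,\theta)^3 .
\end{equation}
For $y=0$ we have exactly
\begin{equation}\label{eq-over}
f_2=\theta(g'+\theta h),\qquad f_3=\theta(g_2+\theta h'+\theta^2F_{03}).
\end{equation}

\subsection{Non-degeneracy}
The next lemma is classical for $p=0$, and due to Voloch \cite{Voloch} for $p>5$.

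\begin{lemm}\label{lem-monge}
The section $R$ is non-zero.
\end{lemm}

\begin{proof}
Otherwise $\mF$ contains an irreducible surface $Y$ dominating $X$. At a general point of $Y$ we have $a\neq0$, so the tangent plane of $Y$ is $b\eta+a\,d\theta=0$. It contains the direction $\eta=d\theta=0$. Hence \eqref{eq-df} gives first $f_4=0$ and then $5f_5=0$ on $Y$. As $X$ is not covered by lines, we must have $p=5$.

The lines parametrized by $Y$ form a $\PP^1$-bundle over $Y$. Its image in $\PP^3$ strictly contains $X$, so it maps onto $\PP^3$. We compute the degree $\Delta$ of this map in two ways, over a general point $O$.

The flags in $\mP$ whose line passes through $O$ form a curve isomorphic to the polar curve of $O$, a member of $|4H|$. On it we have $\xi=-H$. Writing $Y\sim k\xi+\pi^*E$, we get $\Delta=4H.(E-kH)$. Thus $4$ divides $\Delta$.

On the other hand, let $(P,L)\in Y$ with $O\in L$. An affine equation $f$ of $X$ restricts to a fifth power on $L$, and $L$ determines $P$. As $p=5$, the linear and the quadratic Taylor terms of $f$ at $O$ both vanish in the direction of $L$. These two terms have at most two common directions. Indeed, finiteness of their number is an open condition on $O$, and it holds at the non-planar points of $X$. So the separable degree is $1$ or $2$, and $\Delta$ is $5^i$ or $2\cdot5^i$, a contradiction.
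\end{proof}

\begin{lemm}\label{lem-planar}
Suppose that $X$ contains a curve of planar points. Then $p>0$. Moreover $N\leq155-6p$ if $p\geq5$, and $N\leq128$ if $p=3$.
\end{lemm}

\begin{proof}
Let $E$ be an irreducible curve of planar points. The Gauss map is non-constant on $E$ and has zero differential there. Hence $p$ divides $4\deg E$, so $p>0$ and $\deg E\geq p$.

Lift $E$ to $\mP$ by its tangent lines, and centre the coordinates at a general point of the lift. On the lift we have $\eta=0$ and $f_2=a=n=0$. By \eqref{eq-dF}, also $3f_3=b=F_{12}=0$.

If $p\geq5$, then $db=0$ gives $c=0$. Thus, along $x=\theta=0$, the functions $f_2,a,f_3$ are $O(y^2)$, while $n,b,F_{12}$ are $O(y)$. The substitution $t\mapsto y^{1/2}t$ multiplies $R$ by $y^3$, and makes $Q$ and $C$ divisible by $y^2$ and $y^{3/2}$ respectively. So $R$ vanishes to order at least $6$ along $E$.

If $p=3$, then $dF_{12}=0$ gives $F_{22}=0$. The only monomials of degree at most $4$ that can occur in $F$ are therefore $x^3,y^3,x^4,x^3y,xy^3,y^4$. None of them contributes to $Q$. So $Q$ vanishes to order at least $3$ along $E$, and $R$ to order at least $9$.

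The claim follows, since the divisor of $R$ has degree $155$ and contains every line.
\end{proof}

In proving both theorems, we may therefore make the following assumption.

\begin{assumption}
The surface $X$ has finitely many planar points.
\end{assumption}

Now $\mF$ is a local complete intersection curve of class $(2\xi+5H)(3\xi+5H)$, and $\pi_*\mF$ is the divisor of $R$. Let $A$ be the effective cycle $\mF-D$. Then
\begin{equation}\label{eq-A}
H.A=155-N,\qquad \xi.A=2N-50 .
\end{equation}

A component of $\mF$ is either a fibre $\pi^{-1}(P)$ with $\mu(P)\geq4$, whose multiplicity we denote by $m_P$, or it is \emph{horizontal}. A horizontal component has degree at most two over its image, so it is separable over it. By a \emph{branch} $B$ we mean a point of the normalization of a component. We write $m_B$ for the multiplicity of that component in $A$.

On a horizontal component $\Gamma$ we have $Q=t(as+nt)$. For a branch $B$ of $\Gamma$ let $\nu(B)=\min(\ord_Ba,\ord_Bn)$ be the order of $Q$, and let $\nu(\Gamma)$ be the sum of these orders. The second factor of $Q$ defines another map from the normalization of $\Gamma$ to $\mP$. We call its image the \emph{conjugate} $\Gamma'$ of $\Gamma$, and write $\xi'(\Gamma)$ for the degree of $\xi$ under this map. The factorization of $Q$ gives
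\begin{equation}\label{eq-conj}
\xi.\Gamma+\xi'(\Gamma)=7H.\Gamma-\nu(\Gamma).
\end{equation}
Finally, on $\mF$ the function $a$ represents a section of $\mO(6H)$, and the resultant
\[
\gamma=bn^2-aF_{12}n+a^2F_{03}
\]
of $Q/t$ and $C/t$ represents a section of $\mO(20H-3\xi)$. If $\gamma\equiv0$ on $\Gamma$, then $\Gamma'$ is a component of $\mF$ as well.

\section{Proof of Theorem \ref{thm2}}\label{s-small}

We first bound the multiplicity of a fibre in terms of the horizontal branches that meet it.

\begin{lemm}\label{lem-vert}
If $\mu=\mu(P)\geq4$, then
\[
(\mu-2)(\mu-3)\leq m_P\leq\sum m_B\,\nu(B),
\]
where $B$ runs through the horizontal branches of $A$ over $P$.
\end{lemm}

\begin{proof}
Take a general tangent line at $P$ as the $y$-axis. The functions $n$ and $F_{03}$ do not depend on $\theta$. Intersecting $\mF$ with the section $\theta=\infty$, we see that $m_P$ is the intersection number $i_P(n,F_{03})$ on $X$. This gives the first inequality.

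Let $\kappa\geq2$ be the multiplicity of $Q$ at $P$. We have $R\equiv\pm F_{03}R_1$ modulo $n$, where $R_1$ has degree $3$ in the coefficients of $Q$ and degree $1$ in those of $C$. Hence
\[
i_P(n,R)\geq m_P+\kappa(3\kappa+1).
\]
The left-hand side equals $\sum m_B\nu(B)+\nu_0$, where $\nu_0$ is the sum of $\nu$ over the branches of $D$ above $P$. So it suffices to show that $\nu_0\leq\kappa(3\kappa+1)$.

There are at most $\mu$ lines through $P$, and each contributes $\min(\ord g',\ord h)\leq6$. This settles the case $\kappa\geq3$. If $\kappa=2$, then $\mu=4$. For $p\neq3$ we have $\ord g'\leq3$. For $p=3$, the equality $\kappa=2$ forces the monomial $x^2y^2$ to occur in $F$, in coordinates centred at $(P,\ell)$, so $\ord h=2$. In both cases $\nu_0\leq12<14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For a horizontal component $\Gamma$ we have $\xi'(\Gamma)\geq-2H.\Gamma$, so \eqref{eq-conj} gives $(9H-\xi).\Gamma\geq\nu(\Gamma)$. On a fibre, $9H-\xi$ has degree $-1$. By Lemma~\ref{lem-vert} and \eqref{eq-A},
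\[
0\leq(9H-\xi).A=1445-11N .
\]
Hence $N\leq131$.
\end{proof}

\section{The flecnodal curve along a line}\label{s-line}

From now on we assume $p\neq2,3,5$.

Let $\ell\subset X$ be a line. On $\tl$, the function $b^2-ac$ is the Jacobian determinant of $(f_2,f_3)$ in the normal directions. The normal bundle of $\tl$ is an extension of $\mO(-3)$ by $\mO(-5)$, and $(5\xi+10H).\tl=0$. So this determinant is a section of a line bundle of degree $8$. (The same number $4(d-3)$ appears in \cite[\S3]{BR}.)

On $\tl$ we have $b^2-ac=g_2^2-g_1g_3$. If $g=x^e+\cdots$ with $e=2,3,4$, the leading term is $1$, $6x^2$, $20x^4$ respectively. In particular the section is non-zero, so $\tl$ is not a component of $A$. Let $\sigma(z)$ be its order at $z\in D$, and put $\sigma(z)=0$ for $z\notin D$. Then
\begin{equation}\label{eq-sigma}
\sum_z\sigma(z)=8N,\qquad\text{and}\qquad \sigma(z)=2e-4\ \text{ if $z\in D$ and $e\geq2$.}
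\end{equation}

We say that a component of $A$, or any of its branches, has \emph{type} $4$ if $f_4\not\equiv0$ on it. Otherwise $f_5\not\equiv0$, and we say that it has type $5$. The fibre over $P$ has type $\mu(P)$. For $z\in\mP$ put
\[
\lambda(z)=\sum m_B\ord_Bf_{k(B)},
\]
where $B$ runs through the branches of $A$ centred at $z$, and $k(B)$ is the type of $B$.

\begin{lemm}\label{lem-lambda}
For every $z\in\mP$ we have $\lambda(z)\geq\sigma(z)$.
\end{lemm}

\begin{proof}
We may assume $z\in\tl$ and $\sigma(z)>0$. Write $f_2=\alpha_1y+\alpha_2\theta$ and $f_3=\beta_1y+\beta_2\theta$. The functions $f_2$, $f_3$ and $\alpha_1\beta_2-\alpha_2\beta_1$ are the maximal minors of a $3\times2$ matrix. The scheme they define agrees with $\mF$ outside $\tl$ and does not contain $\tl$. Hence it is a Cohen--Macaulay curve with cycle $A$ near $z$.

Its intersection with $\tl$ has length $\sigma(z)$. This is at most its intersection number with a general linear combination of $y$ and $\theta$, which is $\sum m_B\min(\ord_By,\ord_B\theta)$. The claim follows because $f_4,f_5\in(y,\theta)$.
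\end{proof}

Where $a\neq0$, the surface $\{f_2=0\}$ is smooth with coordinates $x,y$. Let $\partial$ be the vector field on it with $dx(\partial)=1$ and $\eta(\partial)=0$. By \eqref{eq-df},
\begin{equation}\label{eq-partial}
\partial f_3\equiv4f_4,\qquad \partial f_4\equiv5f_5\mod f_3 .
\end{equation}

\begin{lemm}\label{lem-mult}
Let $\Gamma$ be a horizontal component of $A$, of type $k$ and multiplicity $m$. If $k=5$, then $m\geq2$. If $a\not\equiv0$ on $\Gamma$, then $m=k-3$ and $\eta\not\equiv0$ on $\Gamma$.
\end{lemm}

\begin{proof}
Let $k=5$. By \eqref{eq-df}, at a general point of $\Gamma$ the direction $\eta=d\theta=0$ is tangent to $\mF$ but not to $\{f_4=0\}\supset\Gamma$. So $m\geq2$.

Let $a\not\equiv0$. By \eqref{eq-partial} we have $\partial^{k-3}f_3\not\equiv0$ on $\Gamma$, so $m\leq k-3$. If $\eta\equiv0$, then $dx\not\equiv0$, and \eqref{eq-df} gives successively $d\theta=0$, $f_4=0$ and $f_5=0$ on $\Gamma$. This is impossible.
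\end{proof}

\begin{lemm}\label{lem-cross}
Let $B$ be a branch of type $5$ centred at $z\in\tl$.
\begin{enumerate}
\item[a)] If $a(z)\neq0$, then $\ord_B\eta=0$.
\item[b)] If $a(z)=0$, then $e=4$ and $h(0)=h'(0)=0$. The surface $\{f_4=0\}$ is smooth at $z$ with coordinates $x,\theta$. If $w$ is scaled so that $g=x^4+\cdots$, then on this surface
\begin{equation}\label{eq-double}
f_3/\theta\equiv-10x^2\mod(x^3,x\theta,\theta^2).
\end{equation}
Moreover $\ord_Bf_5=\ord_B\theta\leq2$, $\ \ord_Bx\geq\ord_B\theta$ and $\ord_By\geq2\ord_B\theta$.
\end{enumerate}
\end{lemm}

\begin{proof}
a) On $\{f_2=0\}$ we can write $\theta=y\vartheta$ and $f_k=y\varphi_k$. Then $\varphi_3$ and $\varphi_4$ vanish on $B$. If $\varphi_5(z)=0$ too, then \eqref{eq-line} gives
\[
(1+\vartheta(z)x)\,g\equiv g'(0)\,x\mod x^6 .
\]
After clearing the denominator of $g$, both sides have degree at most $5$. So they are equal, contrary to $\deg g=4$. Hence \eqref{eq-partial} yields $\partial\varphi_4(z)=5\varphi_5(z)\neq0$. Thus $B$ is smooth and transversal to $\partial$, as claimed.

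b) Let $(y_0,\theta_0)\neq(0,0)$ be the leading coefficient of the vector $(y,\theta)$ along $B$. By \eqref{eq-line},
\[
g_k(0)\,y_0+g_{k-1}(0)\,\theta_0=0\qquad(k=2,3,4).
\]
As $g_1(0)=0$ and $e\leq4$, this forces $y_0=0$ and $e=4$. It follows that $\ord_Bf_5=\ord_B\theta$. The equation $f_4=0$ can be solved for $y$, with $y/\theta\equiv-4x$ modulo $(x^2,\theta)$. Substituting in \eqref{eq-line} gives
\begin{align*}
f_3/\theta&\equiv-10x^2+h'(0)\theta &&\mod(x^3,x\theta,\theta^2),\\
f_2/\theta&\equiv-20x^3+h(0)\theta-7h'(0)x\theta &&\mod(x^4,x^2\theta,\theta^2).
\end{align*}
Both functions vanish on $B$. If $h(0)\neq0$, the second congruence gives $\ord_B\theta=3\ord_Bx$, which contradicts the first. If $h(0)=0\neq h'(0)$, the first gives $h'(0)\theta=10x^2+\cdots$, and then $f_2/\theta=-90x^3+\cdots\neq0$. This proves \eqref{eq-double}. The curve $f_3/\theta=0$ contains $B$ and meets $\theta=0$ with multiplicity two, so $\ord_B\theta\leq2$. The estimates for $x$ and $y$ follow from \eqref{eq-double} and the formula for $y/\theta$.
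\end{proof}

Let $\hl$ be the conjugate of $\tl$. By \eqref{eq-over} it is given by $y=0$, $\theta=-g'/h$, and \eqref{eq-conj} reads
\begin{equation}\label{eq-hat}
\xi.\hl=9-\nu(\hl),\qquad \nu(\hl)=\sum_{P\in\ell}\min(\ord_Pg',\ord_Ph).
\end{equation}
The curve $\hl$ lies in $\mF$ exactly when $\ell$ is of the second kind in the sense of Segre \cite{Segre}. The restrictions of $f_3,f_4,f_5$ to $\hl$ play the role of the functions $\mathfrak b_0,\mathfrak b_1,\mathfrak b_2$ of \cite[\S3]{RS}. If $\hl$ is a component of type $5$, we call the points of $\hl\cap\tl$ \emph{special flags}.

\begin{lemm}\label{lem-special}
Suppose that $\hl$ is a component of type $5$. Then $\xi.\hl=3+\#(\hl\cap\tl)$. A special flag $z=(P,\ell)$ has $\mu(P)=3$, and the following holds.
\begin{enumerate}
\item[a)] If $p\neq7$, then $\lambda(z)-\sigma(z)\geq4$.
\item[b)] If $p=7$, then $\lambda(z)-\sigma(z)\geq2$, and some horizontal branch $B$ of type $4$ centred at $z$ has $\ord_B\gamma=6$.
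\end{enumerate}
\end{lemm}

\begin{proof}
The curves $\hl$ and $\tl$ meet exactly where $\ord h<\ord g'$. There $\ord g'=3$ and $\ord h=2$ by Lemma~\ref{lem-cross}.b. As $\sum\ord g'=6$, the first claim follows from \eqref{eq-hat}.

At a special flag $z$ we have $\sigma(z)=4$. Give $x,y$ the weights $1,2$. After scaling,
\[
F=x^4y+x^2y^2+\beta y^3+(\text{terms of weight}>6).
\]
On $\hl$ we have $\theta=-4x+\cdots$ and $f_3=0$, so \eqref{eq-over} gives $\beta=1/8$. In particular $\mu(P)=3$.

Substitute $x=\theta U/4$ and $y=\theta^2V$. Then $f_k=\theta^{6-k}(\phi_k+O(\theta))$, where
\begin{align*}
\phi_2&=V^2+\tfrac18(3U^2+8U+3)V+\tfrac1{16}U^2(U+1),\\
\phi_3&=(U+2)V+\tfrac18(U+1)(3U+1),\\
\phi_4&=V+U+1 .
\end{align*}
On $\phi_3=0$ we have $U\neq-2$, and eliminating $V$ gives
\[
\phi_2=-\frac{5(U+1)^2(U^3+3U^2+5U+1)}{64(U+2)^2},\qquad
\phi_4=\frac{5(U+1)(U+3)}{8(U+2)} .
\]
The equations $f_2/\theta^4=f_3/\theta^3=0$ thus define a curve that meets the plane $\theta=0$ properly. So a root of $\phi_2$ of multiplicity $i$ accounts for branches of $A$ at $z$ with $\sum m_B\ord_B\theta=i$. These branches contribute at least $i$ to $\lambda(z)$. They contribute $2i$ if the root is not a zero of $\phi_4$.

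The cubic factor takes the values $-2,-5,-14$ at $U=-1,-2,-3$. For $p\neq7$ we obtain $\lambda(z)\geq2+6$. For $p=7$ the cubic is $(U+3)^2(U-3)$, so $\lambda(z)\geq2+2+2$. In that case the branch at $(U,V)=(3,-1)$ has type $4$, with local parameter $\theta$. On it the leading terms of $a,b,n,F_{12},F_{03}$ are $3\theta^3,3\theta^2,5\theta^2,\theta,1$. Hence $\gamma=6\theta^6+\cdots$.
\end{proof}

\section{Components of type five}\label{s-five}

We start with the branches over a point at which five lines meet.

\begin{lemm}\label{lem-star}
Let $\mu(P)=5$.
\begin{enumerate}
\item[a)] A horizontal branch $B$ of type $5$ over $P$ is centred outside $D$. In suitable centred coordinates, $\ord_By\leq2$ and $\ord_Bx>\ord_By$. Consequently
\[
\nu(B)\geq3\ord_By,\qquad \ord_Bdx>\ord_B\eta=\ord_By-1 .
\]
\item[b)] There is at most one line $\ell$ through $P$ such that $\hl$ is a component of type $5$.
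\end{enumerate}
\end{lemm}

\begin{proof}
a) Let $z$ be the centre of $B$, and put $M=\{f_4=0\}$. This surface contains the fibre over $P$.

Suppose that $z\in\tl$, and apply Lemma~\ref{lem-cross}.b. The fibre is the curve $x=0$ on $M$, so $f_3\in(x,y)^2=(x^2)$ on $M$. By \eqref{eq-double}, $f_3$ is a unit times $\theta x^2$ on $M$. This leaves no room for $B$.

Hence $f_5(z)\neq0$. After scaling $w$ and adding a multiple of $y$ to $x$, the leading form $\Phi$ of $F$ is congruent to $x^5$ modulo $y^2$. Then $M$ is smooth with coordinates $y,\theta$, and $x\in y\cdot(y,\theta)$ on $M$. The functions $f_2/y^3$ and $f_3/y^2$ on $M$ vanish on $B$. Their values at $z$ are the coefficients of $x^2y^3$ and $x^3y^2$ in $\Phi$. Therefore
\[
\Phi=x^5+\alpha xy^4+\beta y^5 ,
\]
and $(\alpha,\beta)\neq(0,0)$ because $X\cap T_PX=\{\Phi=0\}$ is reduced. Now $x\in y\cdot(y,\theta^3)$ on $M$, and
\[
f_2/y^3\equiv4\alpha\theta+10\beta\theta^2\mod(y,\theta^3).
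\]
So $B$ meets $y=0$ with multiplicity at most two.

b) If $B$ lies over a line $\ell$, then $\ell$ is the $y$-axis and $\beta=0$. Take any affine coordinate $T$ on the pencil of tangent lines at $P$ for which $\ell$ is at infinity. Then the other four lines are the roots of a polynomial of the form $(T+\tau)^4+\tau'$.

Suppose this holds for two lines. We may take the five lines to be $\infty,\pm1,\pm\sqrt{-1}$, the two in question being $\infty$ and $1$. The map $T\mapsto(T+1)/(T-1)$ sends $1$ to infinity and the other four points to the roots of $T^4-T^3+T^2-T$. So $4\tau=-1$ and $6\tau^2=1$, which gives $10=0$.
\end{proof}

Let $\Gamma$ be a horizontal component of type $5$ with $a\not\equiv0$. On $\Gamma$, the equations \eqref{eq-df} become
\begin{equation}\label{eq-five}
b\eta+a\,d\theta=0,\qquad c\eta+b\,d\theta=0,\qquad 5f_5\,dx+F_{41}\eta+c\,d\theta=0 .
\end{equation}
For a branch $B$ of $\Gamma$ we use centred coordinates, omit $B$ from the notation, and put
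\[
\rho=\min(\ord\eta,\ord d\theta),\qquad j=\ord\eta-\rho,\qquad r=\min(\ord a,\ord b,\ord c).
\]
Then
\begin{equation}\label{eq-orders}
\ord a=r+2j,\qquad \ord dx\geq\rho .
\end{equation}
The equality follows from the first two equations in \eqref{eq-five}. The inequality follows from the third one outside $D$, and from Lemma~\ref{lem-cross} on $D$.

\begin{lemm}\label{lem-cusp}
If $B$ is centred outside $D$ and $\rho>0$, then $r>4\rho$.
\end{lemm}

\begin{proof}
The surface $M=\{f_4=0\}$ is smooth at the centre $z$, and $\eta,d\theta$ generate $\Omega_M$. We regard $B$ as a formal curve on $M$, with equation $\varphi$, multiplicity $\kappa$ and delta invariant $\delta$. By adjunction, the section $d\varphi$ of $\Omega_M|_B$ has order $\rho+2\delta$.

Write $f_2=\alpha\varphi$ and $f_3=\beta\varphi$ on $M$. In $\Omega_M|_B$ we have
\[
\alpha\,d\varphi=b\eta+a\,d\theta,\qquad \beta\,d\varphi=c\eta+b\,d\theta .
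\]
This shows that
\begin{equation}\label{eq-r}
r=\rho+2\delta+\min(\ord\alpha,\ord\beta).
\end{equation}
It also shows that the form $\omega=\beta\eta+\alpha\,d\theta$ satisfies $\omega\wedge d\varphi=0$ along $B$. So $\omega$ pulls back to zero on $B$.

We claim that every plane branch satisfies $2\delta\geq6\rho-6$, where $\rho$ is the least order of the pull-back of a $1$-form. If $p\nmid\kappa$, then $\kappa=\rho+1$ and $2\delta\geq\rho(\rho+1)\geq6\rho-6$. Otherwise $\kappa\geq7$. A blow-up then lowers $2\delta$ by $\kappa(\kappa-1)\geq6\kappa$, and lowers $\rho$ by at most $\kappa$. The claim follows by induction on $\delta$.

If $2\delta>3\rho$, we are done by \eqref{eq-r}. Otherwise the claim gives $\rho\leq2$. Then $\kappa=\rho+1$ and $2\delta=\kappa(\kappa-1)$, so $M$ has local coordinates $x_1,x_2$ of orders $\kappa,\kappa+1$ on $B$. Writing $\omega=\omega_1dx_1+\omega_2dx_2$, we get $\ord\omega_1=\ord\omega_2+1$. No function on $M$ has order $1$ on $B$, so $\omega$ vanishes at $z$. Hence $\alpha$ and $\beta$ have order at least $\kappa$, and \eqref{eq-r} gives $r\geq\rho+2\rho+\kappa>4\rho$.
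\end{proof}

For a horizontal component $\Gamma$, let $t_5(\Gamma)$ be the number of its branches over points with $\mu=5$.

\begin{prop}\label{prop-five}
Let $\Gamma$ be a horizontal component of type $5$ such that $\pi(\Gamma)$ is not a line. Then
\[
(3H-\xi).\Gamma\geq\tfrac13\,t_5(\Gamma).
\]
\end{prop}

\begin{proof}
Suppose first that $a\equiv0$. Then $\Gamma$ is its own conjugate, so $\nu(\Gamma)=(7H-2\xi).\Gamma$. At each zero of $f_5$ we have $\nu(B)\geq\ord f_5$ by Lemma~\ref{lem-cross}.b. Together with Lemma~\ref{lem-star}.a this gives
\[
(7H-2\xi).\Gamma\geq(5\xi+5H).\Gamma+3t_5(\Gamma).
\]
So $7(3H-\xi).\Gamma\geq3t_5(\Gamma)$, which suffices.

Now let $a\not\equiv0$. By Lemma~\ref{lem-mult} we may define
\[
\psi=\frac{a\,dx+n\eta}{\eta}.
\]
This is the quotient of the two factors of $Q$, evaluated on the tangent vector of $\pi(\Gamma)$. It is a rational section of $\mO(7H-2\xi)$ on the normalization of $\Gamma$. By \eqref{eq-orders} it is regular at every branch with $j=0$.

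Consider a branch with $j>0$. Put $u=\eta/d\theta$ and $v=dx/d\theta$, and denote $d/d\theta$ by a dot. Then $\ord u=j$, and $v$ is regular. By \eqref{eq-dF}, all $\dot F_{ik}$ are regular. We have $b=-cu$ and $a=cu^2$. Comparing their derivatives with
\[
\dot b=3cv+2F_{22}u+2F_{12},\qquad \dot a=2bv+2F_{12}u+2n,
\]
we find that $c\dot u$ is regular, and that
\begin{equation}\label{eq-cu}
c\dot u\equiv-3cv-2F_{12}\mod u,\qquad n\equiv-u(2cv+3F_{12})\mod u^2 .
\end{equation}
Hence
\begin{equation}\label{eq-psi}
\psi=n+cuv\equiv-u(cv+3F_{12})\mod u^2 .
\end{equation}
Thus $\ord\psi\geq j$ at every branch. We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $\psi\not\equiv0$.} For each branch put
\[
S(B)=2\ord\psi+\ord a-4\ord\eta=2(\ord\psi-j)+(r-4\rho).
\]
We claim that $S(B)\geq0$, and that equality implies $\ord a=2\ord\psi$. For $\rho=0$ this follows from \eqref{eq-orders}. If $\rho>0$ and $B$ is centred outside $D$, then $S(B)>0$ by Lemma~\ref{lem-cusp}. If $\rho>0$ and $B$ is centred on $D$, then Lemma~\ref{lem-cross} gives $\ord\theta=2$, $\rho=1$ and $j\geq2$. It also shows that $c$ and $F_{12}$ have order at least $2$. So $r\geq2$, and $\ord\psi\geq j+2$ by \eqref{eq-psi}. Again $S(B)>0$.

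Let $\mathfrak g$ be the geometric genus of $\Gamma$. The form $\eta$ takes values in $\pi^*T_X/\mO(-\xi)=\mO(\xi-H)$, so it has $2\mathfrak g-2+(\xi-H).\Gamma$ zeroes. Summing over all branches, we obtain
\begin{equation}\label{eq-S}
8(3H-\xi).\Gamma=\sum S(B)+8(\mathfrak g-1)\geq\sum S(B)-8 .
\end{equation}
By Lemma~\ref{lem-star}.a, a branch over a point with $\mu=5$ has
\[
S(B)\geq9\ord y-4(\ord y-1)\geq9 .
\]
If $\sum S(B)>0$, it follows that $\sum S(B)>8t_5(\Gamma)$. Then \eqref{eq-S} and integrality give $(3H-\xi).\Gamma\geq t_5(\Gamma)$. If $\sum S(B)=0$, then $t_5(\Gamma)=0$ and $6H.\Gamma=2(7H-2\xi).\Gamma$. So $\xi.\Gamma=2H.\Gamma$, and the assertion holds as well.

\smallskip
\noindent\emph{Case 2: $\psi\equiv0$.} Now $\Gamma'$ consists of the tangent lines of $\pi(\Gamma)$, so $\eta\equiv0$ on $\Gamma'$. Since $\pi(\Gamma)$ is not a line, Lemma~\ref{lem-mult} shows that $\Gamma'\not\subset\mF$. Thus $\gamma\not\equiv0$ on $\Gamma$, and
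\[
\frac{\gamma}{a^2}=b\Bigl(\frac{dx}{\eta}\Bigr)^2+F_{12}\frac{dx}{\eta}+F_{03}
\]
is a non-zero rational section of $\mO(8H-3\xi)$. It is regular where $j=0$. By Lemma~\ref{lem-star}.a it vanishes over the points with $\mu=5$.

At a branch with $j>0$ this section equals $(F_{12}v-cv^2)/u+F_{03}$. We show that it is regular there too. First, $c\dot v$ is regular. Outside $D$ this follows by differentiating $5f_5v+F_{41}u+c=0$, since $c\dot u$ is regular. On $D$ it holds because $\ord d\theta\leq1\leq\ord c$. Now differentiate $n=-cuv$, using \eqref{eq-cu} and $\dot n=F_{12}v+3F_{03}u$. This gives
\[
v(3cv+F_{12})\equiv0\mod u .
\]
By \eqref{eq-psi} we also have $cv+3F_{12}\equiv0$ modulo $u$. As $8\neq0$, both $cv^2$ and $F_{12}v$ are divisible by $u$.

We conclude that $(8H-3\xi).\Gamma\geq t_5(\Gamma)$, which implies the assertion.
\end{proof}

\section{Components of type four}\label{s-four}

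Let $A_4$ be the part of $A$ formed by the horizontal components of type $4$. Let $A_5$ be the part formed by the horizontal components of type $5$ that do not lie over a line. We use three counts:
\begin{itemize}
\item $t_3$ is the number of special flags if $p=7$, and $t_3=0$ otherwise;
\item $t_4$ is the sum of the multiplicities of the divisor $\pi_*A_4$ at the points with $\mu=4$;
\item $t_5$ is the number of branches of $A_5$ over the points with $\mu=5$, without multiplicities.
\end{itemize}

\begin{prop}\label{prop-four}
We have
\[
3(20H-3\xi).A_4+20(3H-\xi).A_5\;\geq\;18t_3+\tfrac92t_4+10t_5 .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem-mult} and Proposition~\ref{prop-five}, each component $\Gamma$ of $A_5$ contributes at least $10t_5(\Gamma)$ to the left-hand side.

Let $\Gamma$ be a component of $A_4$. Put $G=20H-3\xi$, and let $q$ be the sum of the multiplicities of $\pi_*\Gamma$ at the points with $\mu=4$. At such a point $Q$ vanishes doubly and $C$ vanishes. Hence $\nu(\Gamma)\geq2q$, and the orders of $\gamma$ over these points add up to at least $5q$. If $p=7$, we mark one branch as in Lemma~\ref{lem-special}.b at each special flag.

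If $\gamma\not\equiv0$ on $\Gamma$, and $\Gamma$ has $i$ marked branches, then $3G.\Gamma\geq18i+15q$. This is enough.

Assume that $\gamma\equiv0$ on $\Gamma$. Then $\Gamma$ has no marked branch, and $\Gamma'$ is a component of $\mF$. If $\Gamma'=\Gamma$, then \eqref{eq-conj} gives $2G.\Gamma=19H.\Gamma+3\nu(\Gamma)\geq6q$, which is enough. Otherwise $a\not\equiv0$, so $\Gamma$ has multiplicity one, and both $\Gamma$ and $\Gamma'$ are birational to $\pi(\Gamma)$. There are three cases.

\smallskip
\noindent\emph{Case 1: $\Gamma'$ has type $4$.} It has multiplicity one too, and the same value of $q$. By \eqref{eq-conj}, $G.(\Gamma+\Gamma')=19H.\Gamma+3\nu(\Gamma)\geq6q$. This suffices for the pair.

\smallskip
\noindent\emph{Case 2: $\Gamma'$ has type $5$.} Then $\Gamma'$ lies in $A_5$, since one of the two conjugate curves over a line belongs to $D$. By \eqref{eq-conj},
\[
G.\Gamma=3\nu(\Gamma)+(3\xi-H).\Gamma' .
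\]
If the last term is non-negative, we are done. Otherwise $\Gamma'$ contributes
\[
40(3H-\xi).\Gamma'\geq100H.\Gamma'\geq12H.\Gamma'+10t_5(\Gamma').
\]
Here we used $3t_5(\Gamma')\leq6H.\Gamma'$, which follows by counting the zeroes of $a$. Since $f_5\not\equiv0$ on $\Gamma'$, we have $(\xi+H).\Gamma'\geq0$, and hence $3G.\Gamma\geq18q-12H.\Gamma'$. The two estimates together suffice for the pair.

\smallskip
\noindent\emph{Case 3: $\Gamma=\hl$ for a line $\ell$.} Consider a point of $\ell$ where $g=x^e+\cdots$ with $e\geq2$. By \eqref{eq-over}, the function $g_2+\theta h'+\theta^2F_{03}$ vanishes for $\theta=-g'/h$. If $h(0)\neq0$, its leading term would be $\binom e2x^{e-2}$. If $e=4$ and $\ord h=1$, the leading term would be $2x^2$. So the branch $B$ of $\hl$ over this point has $\nu(B)\geq(e-1)/2$. If the point has $\mu=4$, then even $\nu(B)\geq2\geq e/2$. As $\sum(e-1)=6$, we get $\nu(\hl)\geq3+q/2$. Now \eqref{eq-hat} gives
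\[
3G.\hl=9\nu(\hl)-21\geq\tfrac92q .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s-proof}

Consider the class
\[
\Lambda=35\xi+115H=11(4\xi+5H)+3(20H-3\xi)=11(5\xi+5H)+20(3H-\xi).
\]
By \eqref{eq-A} we have $\Lambda.A=16075-45N$. We shall prove that
\begin{equation}\label{eq-goal}
\Lambda.A\geq88N .
\end{equation}

We evaluate $\Lambda$ by the first decomposition on the components of type $4$, and by the second on those of type $5$. In each decomposition the first summand counts the zeroes of $f_4$, respectively $f_5$, eleven times. These summands add up to $11\sum_z\lambda(z)$.

The second summand has degree $-9$ on a fibre of type $4$, and $-20$ on a fibre of type $5$. By Lemmas~\ref{lem-mult} and~\ref{lem-special}, the components $\hl$ of type $5$ contribute $-40$ for each special flag. All other components are covered by Proposition~\ref{prop-four}. Using \eqref{eq-sigma}, we arrive at
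\begin{align*}
\Lambda.A-88N\;\geq\;&11\sum_z\bigl(\lambda(z)-\sigma(z)\bigr)+18t_3+\tfrac92t_4+10t_5\\
&-40\,\#\{\text{special flags}\}-9\sum_{\mu(P)=4}m_P-20\sum_{\mu(P)=5}m_P .
\end{align*}
The right-hand side is a sum of local terms $W(P)$ over the points $P\in X$. We show that each $W(P)$ is non-negative.

\subsection{Points with $\mu(P)\leq3$}
By Lemma~\ref{lem-lambda}, only the special flags need attention. By Lemma~\ref{lem-special}, each of them contributes at least $44-40$ if $p\neq7$, and at least $22+18-40=0$ if $p=7$.

\subsection{Points with $\mu(P)=4$}
On the fibre over $P$, the section $f_4$ is the leading form of $F$ and has four zeroes. Let $z$ be a zero of multiplicity $i$. If $z\in D$, then $e=3$ for $i=1$ and $e=4$ for $i\geq2$. So $\sigma(z)\leq2i$ by \eqref{eq-sigma}. Summing over the fibre, we get $\sum\sigma\leq8$, while the fibre itself contributes $4m_P$ to $\sum\lambda$. Since $m_P\geq2$, these terms give
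\[
11(4m_P-8)-9m_P\geq-18 .
\]

Suppose that a horizontal branch of type $5$ lies over $P$. Its centre $z$ is a zero of $f_4$. If $z\notin D$, then $\sum\sigma\leq6$. If $z\in D$, then the branch adds at least $2$ to $\lambda(z)$, by Lemma~\ref{lem-mult}. In both cases $W(P)\geq22-18$.

Otherwise all horizontal branches of $A$ over $P$ belong to $A_4$. The resultant $R$ has degree $3$ in $Q$ and degree $2$ in $C$, so it has multiplicity at least $8$ at $P$. At most four lines pass through $P$. Hence $\pi_*A_4$ has multiplicity at least $4$ at $P$, and $W(P)\geq\frac92\cdot4-18=0$.

\subsection{Points with $\mu(P)=5$}
Five lines pass through $P$, each with $\sigma=4$. The fibre contributes $5m_P$ to $\sum\lambda$. Since $m_P\geq6$, these terms give
\[
11(5m_P-20)-20m_P\geq-10 .
\]
Here $R$ has multiplicity at least $13$, so $\pi_*A$ has multiplicity at least $8$ at $P$. By Lemmas~\ref{lem-star}.b and~\ref{lem-mult}, the components $\hl$ of type $5$ account for at most $2$ of this. So some branch of $A_4$ or of $A_5$ lies over $P$. A branch of $A_4$ adds at least $1$ to $\sum\lambda$, because $f_4$ vanishes on the whole fibre. A branch of $A_5$ is counted in $t_5$. In both cases $W(P)\geq0$.

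\medskip
This proves \eqref{eq-goal}. Therefore $133N\leq16075<133\cdot121$, and $N\leq120$. \qed

\begin{thebibliography}{99}

\bibitem{BR} Bauer, T., Rams, S.: \emph{Counting lines on projective surfaces.} Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 24} (2023), 1285--1299.

\bibitem{Clebsch} Clebsch, A.: \emph{Zur Theorie der algebraischen Fl\"achen.} J. reine angew. Math. {\bf 58} (1861), 93--108.

\bibitem{Deg} Degtyarev, A.: \emph{Lines in supersingular quartics.} J. Math. Soc. Japan {\bf 74} (2022), 973--1019.

\bibitem{EH} Eisenbud, D., Harris, J.: \emph{3264 and All That: A Second Course in Algebraic Geometry.} Cambridge University Press, 2016.

\bibitem{PRS} Page, J., Ryan, T., Smith, K. E.: \emph{Smooth surfaces with maximal lines.} Preprint (2024), arXiv:2406.15868.

\bibitem{RS64} Rams, S., Sch\"utt, M.: \emph{64 lines on smooth quartic surfaces.} Math. Ann. {\bf 362} (2015), 679--698.

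\bibitem{RS112} Rams, S., Sch\"utt, M.: \emph{112 lines on smooth quartic surfaces (characteristic 3).} Quart. J. Math. {\bf 66} (2015), 941--951.

\bibitem{RS} Rams, S., Sch\"utt, M.: \emph{Counting lines on surfaces, especially quintics.} Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 20} (2020), 859--890.

\bibitem{Salmon} Salmon, G.: \emph{A treatise on the analytic geometry of three dimensions. Vol. II.} Fifth edition. Longmans and Green, London, 1915.

\bibitem{Schubert} Schubert, H.: \emph{Kalk\"ul der abz\"ahlenden Geometrie.} Teubner, Leipzig, 1879.

\bibitem{Segre} Segre, B.: \emph{The maximum number of lines lying on a quartic surface.} Quart. J. Math., Oxford Ser. {\bf 14} (1943), 86--96.

\bibitem{Voloch} Voloch, J. F.: \emph{Surfaces in $\PP^3$ over finite fields.} Topics in Algebraic and Noncommutative Geometry, Contemp. Math. {\bf 324} (2003), 219--226.

\bibitem{YZ} Yu, X., Zhu, Z.: \emph{A smooth quintic surface with 85 lines and Picard number 43.} Preprint (2026), arXiv:2609.26862.

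\end{thebibliography}
\end{document}
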